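\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof for a tumor invasion model]{A short proof of boundedness and exponential convergence in a chemotaxis model for tumor invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for the tumor invasion model
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\quad v_t=\Delta v+wz,\quad w_t=-wz,\quad z_t=\Delta z-z+u
\]
in a smooth bounded domain of $\R^n$. A theorem of Jin and Xiang states that an $L^{\frac n4+\epsilon}$ bound for $u$ implies boundedness, that small data give bounded solutions when $n\ge4$, and that bounded solutions converge exponentially at explicit rates. We give a short proof of all three statements. The first two follow from a pointwise domination of $u$ by a Gaussian average of its earlier values. The third follows by integrating the variation-of-constants formulas in time at each fixed point of the domain, which also gives better rates.
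\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the system
\begin{equation}\label{model}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
v_t=\Delta v+wz, & x\in\Omega,\ t>0,\\
w_t=-wz, & x\in\Omega,\ t>0,\\
z_t=\Delta z-z+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu z=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w,z)(x,0)=(u_0,v_0,w_0,z_0)(x), & x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge1$, is a smooth bounded domain with outer normal $\nu$, and we always assume
\begin{equation}\label{data}
(u_0,v_0,w_0,z_0)\in C^0(\bar\Omega)\times W^{1,\infty}(\Omega)\times C^1(\bar\Omega)\times C^0(\bar\Omega),\qquad u_0,v_0,w_0,z_0\ge0.
\end{equation}
The model is due to Fujie, Ito and Yokota \cite{FIY}. Tumor cells $u$ secrete an enzyme $z$, which turns the extracellular matrix $w$ into an active form $v$, and the latter attracts the cells. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\bar f$ for the mean of $f$ over $\Omega$, and $\lambda_1$ for the least positive Neumann eigenvalue of $-\Delta$. A solution is called \emph{bounded} if it is global and
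\begin{equation}\label{bounded}
L:=\sup_{t>0}\Big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}+\|w(t)\|_\infty+\|z(t)\|_\infty\Big)<\infty.
\end{equation}

In the Keller--Segel system \cite{KS} the cells produce their attractant directly, and blow-up can occur in dimension three \cite{Win13}. The indirect production in \eqref{model} is milder. Fujie, Ito, Winkler and Yokota \cite{FIWY} obtained the following results for $n\le3$.
\begin{itemize}
\item[(R1)] \textbf{(Boundedness)} Every solution is bounded.
\item[(R2)] \textbf{(Uniform convergence)} If $u_0\not\equiv0$, the solution tends uniformly to $(\bar u_0,\bar v_0+\bar w_0,0,\bar u_0)$ as $t\to\infty$.
\end{itemize}
Jin and Xiang \cite[Theorem 1.1]{JX} then treated higher dimensions and the speed of convergence. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Boundedness and exponential convergence]\label{main}
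Assume \eqref{data}, and let $(u,v,w,z)$ be the unique maximal classical solution of \eqref{model}.
\begin{itemize}
\item[(R3)] \textbf{(Boundedness criterion)} Let $n\ge1$. If $\|u(t)\|_{\frac n4+\epsilon}$ stays bounded on the interval of existence for some $\epsilon>0$, then the solution is bounded.
\item[(R4)] \textbf{(Small data)} Let $n\ge4$. There is $\epsilon_0=\epsilon_0(\Omega,\|w_0\|_\infty)>0$ such that the solution is bounded whenever $\|u_0\|_{\frac n4}$, $\|z_0\|_{\frac n2}$ and $\|\nabla v_0\|_n$ are less than $\epsilon_0$.
\item[(R5)] \textbf{(Exponential convergence)} Let $n\ge1$ and $u_0\not\equiv0$. If the solution is bounded, then there is $C>0$ such that, for all $t\ge0$,
\[
\begin{cases}
\|u(t)-\bar u_0\|_\infty\le Ce^{-\frac12\min\{\lambda_1,\frac{\bar u_0}3\}t},\\[2pt]
\|v(t)-(\bar v_0+\bar w_0)\|_\infty\le Ce^{-\min\{\lambda_1,\frac{\bar u_0}3\}t},\\[2pt]
\|w(t)\|_\infty\le Ce^{-\frac{\bar u_0}2t},\\[2pt]
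\|z(t)-\bar u_0\|_\infty\le Ce^{-\min\{1,\frac{\lambda_1}2,\frac{\bar u_0}6\}t}.
\end{cases}
\]
\end{itemize}
\end{theorem}

As in \cite{JX}, the datum $w_0$ in (R4) is arbitrary, and its size enters the threshold $\epsilon_0$. Theorem \ref{small} makes this dependence explicit, and Theorem \ref{rates} improves the rates in (R5).

The only earlier proof known to us is the one in \cite{JX}. For (R3) it passes through a chain of $L^p$ estimates from \cite{FIWY}. For (R4) it adapts the scheme of Winkler \cite{Win10} and Cao \cite{Cao}, propagating families of weighted $L^p$ estimates for $u$, $z$ and $\nabla v$, and it needs a positive lower bound for $z$. For (R5) it starts from the uniform convergence (R2), extended to bounded solutions by means of parabolic H\"older estimates.

We replace these steps by two observations. First, as long as the drift $\nabla v$ is small on the parabolic scale, $u$ is dominated pointwise by a Gaussian average of its earlier values. Gaussian averages compose, so the iterated integrals that express $\nabla v$ in terms of $u$ collapse. Both (R3) and (R4) then become scalar inequalities for $\|\nabla v\|_\infty$, with no auxiliary Lebesgue exponents. Second, $\int_0^\infty wz\,dt\le w_0$ at every point of $\Omega$, and bounds of this type pass from $wz$ to $\nabla v$, to $u-\bar u_0$ and to $z-\bar u_0$. This gives the exact decay rate of $w$ directly, with no lower bound for $z$ and no previous convergence theorem. The only results we quote are local existence and the Gaussian upper bound for the Neumann heat kernel and its gradient.

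The tools have well-known antecedents. Absorbing a drift by convolving Gaussians is a standard way to prove heat kernel bounds; see Zhang \cite{Zh}. Continuity arguments with scale-invariant time weights go back to Kato \cite{Ka}. Measuring a nonnegative density by its heat extension, or equivalently by a Morrey norm, is familiar for the Keller--Segel system \cite{LR,BKP}. The spatially integrated bound $\int_0^\infty\!\int_\Omega wz<\infty$ is the starting point of the proof of (R2) in \cite{FIWY}.

\section{Preliminaries}

In this section $C$ denotes constants depending only on $\Omega$. Put
\[
\rho(t)=\min\{t,1\},\qquad k(t)=\rho(t)^{-\frac12}e^{-\lambda_1t},
\]
and note that $k\in L^1(0,\infty)$. Let $G(t,x,y)=G(t,y,x)\ge0$ be the kernel of the Neumann heat semigroup $e^{t\Delta}$. For a bounded vector field $F$ we use the usual convention
\[
e^{t\Delta}\nabla\cdot F(x)=-\int_\Omega\nabla_yG(t,x,y)\cdot F(y)\,dy.
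\]
The classical Gaussian bound states that, for some $b=b(\Omega)>0$,
\begin{equation}\label{gauss}
G(t,x,y)+\sqrt t\,|\nabla_xG(t,x,y)|\le C\,\Gamma_t(x-y),\qquad \Gamma_t(x):=(4\pi bt)^{-\frac n2}e^{-\frac{|x|^2}{4bt}},
\end{equation}
for $0<t\le1$ and $x,y\in\bar\Omega$. See \cite{Mo,WY}, or \cite[Lemma 2.2]{SWY} for exactly this form. We define the order-preserving operators
\[
Q_tf(x)=\int_\Omega\big(1+\Gamma_t(x-y)\big)f(y)\,dy,\qquad t>0.
\]

\begin{lemma}\label{heat}
For $s,t>0$, $1\le p\le\infty$ and bounded $f$ and $F$, we have
\begin{gather}
|e^{t\Delta}f|\le CQ_t|f|,\qquad \|e^{t\Delta}f-\bar f\|_\infty\le Ce^{-\lambda_1t}\|f\|_\infty,\label{h1}\\
|\nabla e^{t\Delta}f|\le Ck(t)Q_t|f|,\qquad |e^{t\Delta}\nabla\cdot F|\le Ck(t)Q_t|F|,\label{h2}\\
Q_tQ_s|f|\le CQ_{t+s}|f|,\label{h3}\\
\|Q_tf\|_\infty\le C\rho(t)^{-\frac n{2p}}\|f\|_p.\label{h4}
\end{gather}
If $f\in W^{1,\infty}(\Omega)$, then also
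\begin{equation}\label{h5}
\|\nabla e^{t\Delta}f\|_\infty\le C\rho(t)^{-\frac12}\|\nabla f\|_n.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le1$, \eqref{h1} and \eqref{h2} follow from \eqref{gauss} and the symmetry of $G$. For $t>1$, write
\[
G(t,\cdot,y)-|\Omega|^{-1}=e^{\frac12\Delta}e^{(t-1)\Delta}\big(G(\tfrac12,\cdot,y)-|\Omega|^{-1}\big).
\]
The function in parentheses has mean zero and is bounded uniformly in $y$. The spectral gap in $L^2$ and \eqref{gauss} at time $\frac12$ therefore give $|G-|\Omega|^{-1}|+|\nabla_xG|\le Ce^{-\lambda_1t}$, and \eqref{h1} and \eqref{h2} follow again.

Since $\int_{\R^n}\Gamma_t=1$ and $\Gamma_t*\Gamma_s=\Gamma_{t+s}$, the kernel of $Q_tQ_s$ is at most $|\Omega|+2+\Gamma_{t+s}(x-y)$. This proves \eqref{h3}, and \eqref{h4} is H\"older's inequality.

Finally, Green's formula gives $\partial_se^{s\Delta}f=e^{\frac s2\Delta}\big(e^{\frac s2\Delta}\nabla\cdot\nabla f\big)$. By \eqref{h2}--\eqref{h4},
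\[
|\partial_s\nabla e^{s\Delta}f|\le Ck(\tfrac s2)^2Q_s|\nabla f|\le C\rho(s)^{-\frac32}e^{-\lambda_1s}\|\nabla f\|_n.
\]
As $\nabla e^{s\Delta}f\to0$ for $s\to\infty$, integration over $(t,\infty)$ yields \eqref{h5}.
\end{proof}

We take the local theory from \cite[Theorem 3.1]{FIY}; see also \cite[Lemma 2.1]{FIWY}.

\begin{lemma}\label{local}
Problem \eqref{model}--\eqref{data} has a unique nonnegative classical solution on a maximal interval $[0,T_m)$, $0<T_m\le\infty$. Its components are continuous on $\bar\Omega\times[0,T_m)$, and
\[
u,v,z\in C^{2,1}(\bar\Omega\times(0,T_m)),\qquad v\in L^\infty_{\rm loc}([0,T_m);W^{1,\infty}(\Omega)).
\]
If $T_m<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}+\|z(t)\|_\infty$ is unbounded as $t\uparrow T_m$.
\end{lemma}

From now on $W=\|w_0\|_\infty$.

\begin{lemma}\label{basic}
The solution has the following properties.
\begin{itemize}
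\item[(i)] $\bar u(t)=\bar u_0$ and $\bar v(t)+\bar w(t)=\bar v_0+\bar w_0$.
\item[(ii)] $w(t)=w_0\exp(-\int_0^tz\,ds)\le W$ and $\int_0^twz\,ds\le W$ at each point of $\Omega$.
\item[(iii)] If $u$ and $\nabla v$ are bounded on $\Omega\times(0,T_m)$, then the solution is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating the equations over $\Omega$ gives (i), and integrating $w_t=-wz$ in time gives (ii). In (iii), $z\le\max\{\|z_0\|_\infty,\sup u\}$ by comparison, while $v$ is bounded by (i) and the inequality $\|v-\bar v\|_\infty\le C\|\nabla v\|_\infty$. Lemma \ref{local} then gives $T_m=\infty$.
\end{proof}

All further estimates come from the variation-of-constants formulas
\begin{align}
u(t)&=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\nabla\cdot(u\nabla v)(s)\,ds,\label{Du}\\
v(t)&=e^{t\Delta}v_0+\int_0^te^{(t-s)\Delta}(wz)(s)\,ds,\label{Dv}\\
z(t)&=e^{-t}e^{t\Delta}z_0+\int_0^te^{-(t-s)}e^{(t-s)\Delta}u(s)\,ds.\label{Dz}
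\end{align}

\section{Boundedness in arbitrary dimension}

The first lemma controls $u$ in terms of $\nabla v$, and the second controls $\nabla v$ in terms of $u$. In both, the constants depend only on $\Omega$.

\begin{lemma}\label{dom}
There is $\eta=\eta(\Omega)\in(0,1]$ with the following property. If $0\le t_0<t_1<T_m$ and
\[
\rho(t-t_0)^{\frac12}\|\nabla v(t)\|_\infty\le\eta\qquad\text{for all }t\in(t_0,t_1),
\]
then $u(t)\le CQ_{t-t_0}u(t_0)$ in $\Omega$ for all $t\in(t_0,t_1]$.
\end{lemma}

\begin{proof}
After a shift in time we may take $t_0=0$. We may also assume $u_0\not\equiv0$, since otherwise $u\equiv0$. Then $Q_tu_0\ge\int_\Omega u_0>0$, so the supremum $N$ of $u(t)/Q_tu_0$ over $\Omega\times(0,t_1]$ is finite. By \eqref{Du} and \eqref{h1}--\eqref{h3},
\[
u(t)\le CQ_tu_0+C\eta N\int_0^tk(t-s)\rho(s)^{-\frac12}Q_{t-s}Q_su_0\,ds\le C_0(1+\eta N)Q_tu_0.
\]
Here we used $\rho(s)^{-1/2}\le1+s^{-1/2}$ and $k(\tau)\le C\tau^{-1/2}$, which give
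\[
\int_0^tk(t-s)\rho(s)^{-\frac12}ds\le\int_0^\infty k+C\int_0^t(t-s)^{-\frac12}s^{-\frac12}ds=\int_0^\infty k+C\pi.
\]
Thus $N\le C_0(1+\eta N)$, and $\eta=\min\{1,\frac1{2C_0}\}$ gives $N\le2C_0$.
\end{proof}

\begin{lemma}\label{signal}
Let $\gamma=\frac12\min\{1,\lambda_1\}$. For $t\in(0,T_m)$,
\begin{equation}\label{sig}
\begin{split}
\|\nabla v(t)\|_\infty\le{}&\|\nabla e^{t\Delta}v_0\|_\infty+CW\rho(t)^{\frac12}\|Q_tz_0\|_\infty\\
&+CW\int_0^t\rho(\tau)^{\frac12}e^{-\gamma\tau}\|Q_\tau u(t-\tau)\|_\infty\,d\tau.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Dv}, \eqref{h2} and $0\le wz\le Wz$,
\[
|\nabla v(t)|\le|\nabla e^{t\Delta}v_0|+CW\int_0^tk(t-s)Q_{t-s}z(s)\,ds.
\]
Insert \eqref{Dz}, use \eqref{h1} and \eqref{h3}, and exchange the order of integration. The last integral is then at most
\[
CK(t)Q_tz_0+C\int_0^tK(\tau)Q_\tau u(t-\tau)\,d\tau,\qquad K(\tau):=\int_0^\tau k(s)e^{-(\tau-s)}ds.
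\]
It remains to observe that $K(\tau)\le e^{-2\gamma\tau}\int_0^\tau\rho(s)^{-1/2}ds\le C\rho(\tau)^{1/2}e^{-\gamma\tau}$.
\end{proof}

Applying Lemma \ref{dom} on short time intervals gives the boundedness criterion.

\begin{theorem}\label{criterion}
If $\sup_{0<t<T_m}\|u(t)\|_p<\infty$ for some finite $p\ge1$ with $p>\frac n4$, then the solution is bounded.
\end{theorem}

\begin{proof}
Put $a=\frac n{2p}<2$ and fix $t_*\in(0,T_m)$. For $T\in(t_*,T_m)$ let
\[
R=1+\sup_{0<t<T}\|\nabla v(t)\|_\infty<\infty,\qquad h=(\eta/R)^2\le1.
\]
The constants below may depend on the solution, but not on $T$.

Lemma \ref{dom} applies on every subinterval of $(0,T)$ of length at most $h$. Hence $u(t)\le CQ_tu_0$ for $0<t\le h$, and $u(t)\le CQ_hu(t-h)$ for $t>h$, as long as $t<T$. By \eqref{h4},
\begin{equation}\label{uR}
\|u(t)\|_\infty\le Ch^{-a}\le CR^{2a}\qquad\text{for }0<t<T.
\end{equation}
Using \eqref{h4} with the exponents $\infty$ and $p$, we obtain for $0<s<T$ and $\tau>0$
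\[
\|Q_\tau u(s)\|_\infty\le C\min\{R^{2a},\rho(\tau)^{-a}\}\le CR^{\frac a2}\rho(\tau)^{-\frac{3a}4}.
\]
Since $\frac12-\frac{3a}4>-1$, the integral in \eqref{sig} is at most $CR^{a/2}$. The other two terms in \eqref{sig} are bounded for $t\ge t_*$ by \eqref{h2} and \eqref{h4}, and $\nabla v$ is bounded for $t\le t_*$ by Lemma \ref{local}. Therefore
\[
R\le C+CR^{\frac a2}.
\]
As $\frac a2<1$, this bounds $R$ independently of $T$. We conclude by \eqref{uR} and Lemma \ref{basic}(iii).
\end{proof}

Statement (R3) is the case $p=\max\{1,\frac n4+\epsilon\}$, because $\|u(t)\|_1$ is conserved. The choice $p=1$ also recovers (R1).

\begin{corollary}
If $n\le3$, then every solution of \eqref{model}--\eqref{data} is bounded.
\end{corollary}

Applying Lemma \ref{dom} on the whole interval of existence gives the result for small data.

\begin{theorem}\label{small}
Let $n\ge4$. There is $\delta_0=\delta_0(\Omega)>0$ such that the solution is bounded whenever
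\[
\delta:=\|\nabla v_0\|_n+W\big(\|z_0\|_{\frac n2}+\|u_0\|_{\frac n4}\big)\le\delta_0.
\]
\end{theorem}

\begin{proof}
In this proof the constants depend only on $\Omega$. By Lemma \ref{local}, the function $B(t)=\rho(t)^{1/2}\|\nabla v(t)\|_\infty$ is continuous on $(0,T_m)$ and tends to $0$ as $t\downarrow0$. Let $T\in(0,T_m]$ be maximal such that $B\le\eta$ on $(0,T)$.

For $0<\tau<t<T$, Lemma \ref{dom}, \eqref{h3} and \eqref{h4} give
\[
Q_\tau u(t-\tau)\le CQ_\tau Q_{t-\tau}u_0\le CQ_tu_0\le C\rho(t)^{-2}\|u_0\|_{\frac n4}.
\]
Moreover, $\|Q_tz_0\|_\infty\le C\rho(t)^{-1}\|z_0\|_{\frac n2}$ and $\int_0^t\rho(\tau)^{1/2}e^{-\gamma\tau}d\tau\le C\rho(t)^{3/2}$. In view of \eqref{h5}, each of the three terms in \eqref{sig} is therefore at most $C\delta\rho(t)^{-1/2}$. Thus $B\le C_1\delta$ on $(0,T)$.

With $\delta_0=\frac\eta{2C_1}$ we get $B\le\frac\eta2$ on $(0,T)$, and so $T=T_m$ by continuity. Consequently $u(t)\le CQ_tu_0\le C\|u_0\|_\infty$ on $(0,T_m)$. Also $\nabla v$ is bounded, by Lemma \ref{local} near $t=0$ and by $B\le\eta$ afterwards. Lemma \ref{basic}(iii) completes the proof.
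\end{proof}

This proves (R4) with $\epsilon_0=\delta_0/(1+2W)$.

\section{From boundedness to exponential convergence}

Let the solution be bounded, with $u_0\not\equiv0$. Constants may now depend on $\Omega$, $\bar u_0$ and the number $L$ in \eqref{bounded}. Formula \eqref{Dz} remains true if $\bar u_0$ is subtracted from each of $z$, $z_0$ and $u$. Hence \eqref{Du}--\eqref{Dz}, Lemma \ref{heat} and $u\le L$ give, pointwise in $\Omega$,
\begin{align}
|\nabla v(t)|&\le Ck(t)+C\int_0^tk(t-s)\,Q_{t-s}(wz)(s)\,ds,\label{cv}\\
|u(t)-\bar u_0|&\le Ce^{-\lambda_1t}+C\int_0^tk(t-s)\,Q_{t-s}|\nabla v(s)|\,ds,\label{cu}\\
|z(t)-\bar u_0|&\le Ce^{-t}+C\int_0^te^{-(t-s)}Q_{t-s}|u(s)-\bar u_0|\,ds.\label{cz}
\end{align}
We first integrate these inequalities in time, and then take their suprema in space.

\subsection{Decay rate of $w$}

\begin{lemma}\label{decayw}
We have $C^{-1}w_0e^{-\bar u_0t}\le w(t)\le Cw_0e^{-\bar u_0t}$ in $\Omega$ for all $t\ge0$.
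\end{lemma}

\begin{proof}
Write $[\varphi]=\sup_{x\in\Omega}\int_0^\infty|\varphi(x,t)|\,dt$. For $0\le\kappa\in L^1(0,\infty)$, Tonelli's theorem and \eqref{h4} with $p=\infty$ give
\[
\begin{split}
\int_0^\infty\!\!\int_0^t\kappa(t-s)Q_{t-s}|\varphi(s)|\,ds\,dt
&=\int_0^\infty\kappa(\tau)\,Q_\tau\Big(\int_0^\infty|\varphi(s)|\,ds\Big)d\tau\\
&\le C\|\kappa\|_{L^1(0,\infty)}[\varphi].
\end{split}
\]
By Lemma \ref{basic}(ii), $[wz]\le W$. Integrating \eqref{cv}, \eqref{cu} and \eqref{cz} over $t\in(0,\infty)$, we obtain in turn
\[
[\nabla v]\le C,\qquad [u-\bar u_0]\le C,\qquad [z-\bar u_0]\le C.
\]
The claim follows because $w(t)=w_0e^{-\bar u_0t}\exp\big(-\int_0^t(z-\bar u_0)\,ds\big)$.
\end{proof}

\subsection{Convergence rates of $v$, $u$ and $z$}

For positive numbers $\alpha\ne\beta$,
\begin{equation}\label{conv}
\int_0^t\rho(t-s)^{-\frac12}e^{-\alpha(t-s)}e^{-\beta s}ds\le\Big(2+\frac1{|\alpha-\beta|}\Big)e^{-\min\{\alpha,\beta\}t}.
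\end{equation}
To see this, factor out $e^{-\min\{\alpha,\beta\}t}$ and treat the ranges $t-s<1$ and $t-s\ge1$ separately.

\begin{theorem}\label{rates}
Let $\theta\in(0,1)$ and $\mu=\theta\min\{\lambda_1,\bar u_0\}$. There is $C=C(\Omega,\bar u_0,L,\theta)$ such that, for all $t\ge0$,
\begin{align*}
\|w(t)\|_\infty&\le Ce^{-\bar u_0t},&
\|v(t)-(\bar v_0+\bar w_0)\|_\infty&\le Ce^{-\min\{\lambda_1,\theta\bar u_0\}t},\\
\|u(t)-\bar u_0\|_\infty&\le Ce^{-\mu t},&
\|z(t)-\bar u_0\|_\infty&\le Ce^{-\min\{1,\mu\}t}.
\end{align*}
\end{theorem}

\begin{proof}
The estimate for $w$ is in Lemma \ref{decayw}. Increasing $\theta$ only strengthens the assertion, so we may assume $\theta\bar u_0\ne\lambda_1$ and $\mu\ne1$. Recall that $\|Q_tf\|_\infty\le C\|f\|_\infty$.

Since $wz\le Ce^{-\theta\bar u_0t}$, inequalities \eqref{cv} and \eqref{conv} give
\[
\|\nabla v(t)\|_\infty\le Ce^{-\min\{\lambda_1,\theta\bar u_0\}t}
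\]
for $t\ge1$. For $t<1$ the same bound holds by \eqref{bounded}. The estimate for $v$ follows, because Lemma \ref{basic}(i) implies
\[
\|v-(\bar v_0+\bar w_0)\|_\infty\le\|v-\bar v\|_\infty+\bar w\le C\|\nabla v\|_\infty+\|w\|_\infty.
\]
Next, $\|\nabla v(t)\|_\infty\le Ce^{-\mu t}$ and $\mu<\lambda_1$, so \eqref{cu} and \eqref{conv} give the estimate for $u$. Inserting it into \eqref{cz}, and using \eqref{conv} with $\alpha=1$ and $\beta=\mu$, we obtain the estimate for $z$.
\end{proof}

For $\theta=\frac12$, each of these four rates is at least the corresponding rate in (R5). The proof of Theorem \ref{main} is complete.

\end{document}
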